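\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.\ }}
\newcommand{\step}[1]{\smallskip\noindent{\em #1.\ }}

\begin{document}

\title{Witness Extraction at the Counting Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An inclusion oracle tells whether a given subset of an $n$-element universe contains a witness. Bj\"orklund, Kaski, and Kowalik showed that a witness of size at most $k$ can be extracted with $2k(\log_2\frac nk+2)$ queries. At least $\log_2\binom nk$ queries are necessary, and the best known group testing algorithms exceed this bound by a term linear in $k$. We give a deterministic algorithm that makes $\log_2\binom nk+(\log k)^{O(1)}$ queries whenever $k\le cn$, for an absolute constant $c>0$. If $k$ is not known, the excess is $O(k^\varepsilon)$ for $k\le c_\varepsilon n$. In particular, adaptive zero-error group testing has rate exactly $1$ at every sufficiently small constant density of defectives.
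\end{abstract}

\section{Introduction}

Many algorithms for hard combinatorial problems report that a solution exists without exhibiting one. To recover a solution, one runs the algorithm repeatedly on parts of the input. Bj\"orklund, Kaski, and Kowalik~\cite{BKK} model this task by an $n$-element universe $U$, an unknown nonempty family $\F\subseteq 2^U$ of {\em witnesses} of size at most $k$, and the following oracle.
\begin{description}
\item[Inclusion oracle] On a query $Y\subseteq U$, the answer is YES if some $W\in\F$ satisfies $W\subseteq Y$, and NO otherwise.
\end{description}
Their main theorem extracts a witness with at most $2k(\log_2\frac nk+2)$ queries, without knowledge of $k$. A query has two possible answers, so $\log_2\binom nk$ queries are necessary. This is the {\em counting bound}. Group testing techniques remove the factor two, but they still waste a constant number of queries on each element of the witness. We show that this waste can be avoided.

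\heading{Our Results on Extraction}
The first theorem assumes that the size bound $k$ is given.

\begin{theorem}[Extraction with Known Size]\label{thm:known}
There are absolute constants $c,C>0$ and a deterministic algorithm that, given $k$ with $2\le k\le cn$, extracts a witness in $\F$ using at most
\[
\log_2\binom nk+O(\log^C k)
\]
queries to an inclusion oracle.
\end{theorem}

The second theorem has the same information as the algorithm of~\cite{BKK}.

\begin{theorem}[Extraction with Unknown Size]\label{thm:unknown}
For every $\varepsilon>0$ there are $c_\varepsilon>0$ and a deterministic algorithm that, without knowledge of $k$, extracts a witness in $\F$ using at most
\[
\log_2\binom nk+O_\varepsilon(k^\varepsilon)
\]
queries to an inclusion oracle, whenever $1\le k\le c_\varepsilon n$.
\end{theorem}

A restriction on $k/n$ is necessary. For $k=0.4n$ one needs $n-1$ queries~\cite{RC}, while the counting bound is below $0.98n$. We do not know whether the excess in Theorem~\ref{thm:known} can be lowered to $O(1)$, or that in Theorem~\ref{thm:unknown} to a power of $\log k$. Our constant $c$ is far too small for practical use. We count queries only, and do not improve the bounds of~\cite{BKK} on running time or for randomized oracles.

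\heading{An Application: Group Testing}
Let $M(k,n)$ be the worst-case number of adaptive group tests needed to find $k$ defectives among $n$ elements. This is the case $|\F|=1$ of extraction, so Theorem~\ref{thm:known} gives
\[
M(k,n)=\log_2\binom nk+O(\log^Ck)\qquad(2\le k\le cn).
\]
Hence the {\em rate} $\log_2\binom nk/M(k,n)$ tends to $1$ when $k/n$ tends to a constant in $(0,c)$. To our knowledge, the optimal rate was not known at any small constant density. Aldridge~\cite{Aldridge} studies this regime and obtains rates above $0.9$.

\heading{Related and Previous Work}
Hwang~\cite{Hwang} proved $M(k,n)\le\lceil\log_2\binom nk\rceil+k-1$. The best general bound we know of is due to Allemann~\cite{Allemann}, whose excess over the counting bound is less than $0.187k+\frac12\log_2k+5.5$ for $n/k\ge38$. The algorithms for unknown $k$, including the bisecting algorithm used in~\cite{BKK}, also have excess at least linear in $k$; see~\cite{DH,ST}. Zaman and Pippenger~\cite{ZP} analyze the optimal nested algorithms in the average case. Other extraction algorithms with $O(k\log n)$ queries appear in~\cite{HKLR,GuptaManoj}.

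Searching for two defectives jointly in order to avoid a rounding loss goes back to Chang and Hwang~\cite{CH}. Carrying fractions of a bit from one step to the next is the idea behind arithmetic coding and asymmetric numeral systems~\cite{Duda}. Section~\ref{sec:unknown} uses the ``be the leader'' argument from online learning~\cite{KV}.

\heading{Overview of the Proof}
Imagine that the elements are defective independently with probability $p$. We want nearly every test to be positive with probability exactly $\frac12$. A set with too small a probability can be padded by a second set with precisely the missing probability. The scarce resource is therefore a supply of sets with prescribed probabilities. Untested elements offer only the values $1-(1-p)^v$, but elements of earlier positive tests offer many more. We show that a supply that loses $\phi$ bits per set can be used to manufacture one that loses $\phi/2$ bits per set. The cycle occupies Sections~\ref{sec:solver}--\ref{sec:light}, and Sections~\ref{sec:known} and~\ref{sec:unknown} iterate it.

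\section{Group Testing with Prices}\label{sec:prices}

This section reduces extraction to group testing and sets up our bookkeeping. Logarithms are binary. In group testing there is an unknown set $D\subseteq U$ of {\em defectives}. A set is {\em positive} if it meets $D$ and {\em negative} otherwise, and a {\em test} tells which is the case.

\begin{lemma}\label{lem:reduction}
Suppose a deterministic group testing algorithm identifies every set $D$ of size at most $k$ with at most $T(D)$ tests. Then a witness can be extracted with at most $\max_{W\in\F}T(W)$ queries.
\end{lemma}

\begin{proof}
Keep a set $Y$, initially $U$. To simulate a test of $S$, query $Y\setminus S$. On YES, answer ``negative'' and replace $Y$ by $Y\setminus S$. On NO, answer ``positive''. The set $Y$ always contains a witness, and every witness $W\subseteq Y$ avoids the negative sets and meets the positive ones. So at each moment the execution is the one for $D=W$.
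\end{proof}

A {\em list} is a sequence of sets $S_1,\dots,S_r$ with {\em rates} $\alpha_1,\dots,\alpha_r\in(0,1)$. Its {\em outcome} is the index of the first positive set, or $\infty$ if there is none. The outcomes have {\em masses} $m_j=\alpha_j\prod_{i<j}(1-\alpha_i)$ and $m_\infty=\prod_i(1-\alpha_i)$. Rates and masses determine each other. The {\em weight} of a rate is $w(\alpha)=\log\frac1{1-\alpha}$.

\begin{lemma}\label{lem:plain}
{\em (a)} The outcome $j$ of a list can be found with at most $\log(1/m_j)+2$ tests.
{\em (b)} A set of $m$ elements with an unknown number $d$ of defectives can be classified with at most $d\log(8em/d)+3$ tests.
\end{lemma}

\begin{proof}
For any distribution on an ordered set there is a binary search tree in which a point of mass $\mu$ has depth at most $\log(1/\mu)+2$~\cite{GM}. A test of $S_1\cup\dots\cup S_i$ tells whether the outcome is at most $i$, which gives~(a). For~(b), give each $D$ probability proportional to $2^{-|D|-1}/\binom m{|D|}$, and search for the defectives in order using the conditional distributions. The $d+1$ searches take at most $\log\binom md+3(d+1)$ tests.
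\end{proof}

Let $p$ be below a sufficiently small absolute constant, and put
\[
\ell=\lfloor\log(1/p)\rfloor,\qquad\theta=\ell^{-3}.
\]
Until Section~\ref{sec:unknown}, implied constants are absolute, and $o(1)$ refers to $p\to0$.

\heading{Tickets}
Our algorithm consists of routines that exchange money. A {\em ticket} is a set together with a rate $\alpha$. Its holder may {\em cash} it by telling the issuer, correctly, whether the set is positive. The issuer then pays $\log(1/\alpha)$ if it is positive and $w(\alpha)$ if it is negative. The holder may instead {\em return} the ticket for nothing. Until one of these happens, the ticket is {\em outstanding}.

All money comes from the {\em bank}, whose tickets are called {\em items}. An item is an unclassified element, or a block of such elements. Items are drawn in {\em runs} of at most $1/p$ items with a common rate in $[p/2,2p]$. The bank's rate may change over time, and $V$ denotes the total variation of its logarithm. For Theorem~\ref{thm:known} we will have $V=0$.

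A test costs $1+\tau$. The {\em tax} $\tau\in[0,p]$ is needed only in Section~\ref{sec:known}. The {\em debt} of a routine is what it has paid minus what it has received. If $T$ tests have been made and the bank has paid $\Pi$, then
\begin{equation}\label{eq:money}
(1+\tau)T=\Pi+\text{(sum of the debts)}.
\end{equation}
Some routines contain loops that need not terminate. Every pass through such a loop makes a test. We bound the debts at every moment, and we stop the routines from outside.

\heading{Fair prices}
A routine pretends that the tickets it holds are independent, each positive with probability equal to its rate. All probabilities below refer to this fiction. The defective set is arbitrary, and every cost bound holds for every sequence of answers.

The {\em fair price} of learning a fact is $\log(1/\mu)$, where $\mu$ is its probability given what the routine already knows. Suppose a routine pays fair prices and cashes the tickets whose answers it can deduce. By the chain rule its debt is $\log(1/Z)$, where $Z$ is the probability of what it knows about the tickets it still holds. We call this its {\em fair debt}. When that knowledge is trivial, the fair debt is zero and the tickets can be returned. So we only need to track the {\em extra cost}, which is what is paid beyond fair prices. Note that issuing a set as a ticket, at its conditional probability, is a way to learn about it at the fair price.

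\heading{Sources and solvers}
We construct three kinds of routines.
\begin{description}
\item[Heavy source] It sells a ticket of any requested rate in $[10^{-6},\frac34]$ for a {\em fee} $\phi\ge\tau$.
\item[Light source] It sells a ticket of any requested rate in $[\theta,2\theta]$ for a fee $\chi$.
\item[Solver] It works on the account of its caller, and finds the outcome of a list with rates at most $\frac14$. It has fee $\psi$ if the net cost is at most $\log(1/m_\infty)+\psi$ for outcome $\infty$, and at most $\log(1/m_j)+\psi\log(1/\alpha_j)$ for outcome $j$.
\end{description}
Every list that we hand to a solver has rates $\Omega(p)$ and $m_\infty\ge2^{-O(\ell^2)}$. Thus Lemma~\ref{lem:plain}(a) gives a {\em plain solver} with fee $3$. The {\em plain light source} resells a single item at the requested rate. It loses nothing on a positive answer and $O(\theta)$ on a negative one, so a fee of $O(\theta)$ covers its costs.

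A {\em clause} is a family of tickets whose union is known to be positive. Suppose a clause consists of tickets $S_1,\dots,S_r$ of rates $\alpha_j$, about which nothing else is known, and an {\em anchor} $A$. Let $a$ be the probability that $A$ is positive given the other knowledge. If $S_1,\dots,S_{j-1}$ are negative, then the conditional probability of $S_j$ lies between $\alpha_j$ and $\alpha_j/a$. Hence, if
\begin{equation}\label{eq:peel}
\alpha_j\le a/4\quad\text{for all }j,
\end{equation}
then one call to a solver finds a positive $S_j$ or proves that $A$ is positive. We call this {\em peeling} the clause. Its extra cost is $O(\ell\psi)$. Anchors are essential: in a clause of two equal items each has probability above $\frac12$, so no test containing either of them is balanced.

\section{Building a Solver from Heavy Tickets}\label{sec:solver}

In this section we are given a heavy source with fee $\phi\le\phi_0$, where $\phi_0$ is a small absolute constant. Each test will be preceded by the purchase of at most $10^4$ tickets. We may therefore treat tickets as free and let a test cost $\log(1/\kappa)$, where $\kappa=2^{-1-10^5\phi}=\frac12-O(\phi)$. We begin with a single set.

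\begin{lemma}\label{lem:single}
Let $0.08\le\alpha\le0.48$. Any set $S$ can be decided at net cost at most $w(\alpha)$ if it is negative, and at most $\log(1/\alpha)+O(\phi)$ if it is positive. At any moment $O(\log(1/\phi))$ tickets are held and the net cost so far is $O(\log(1/\phi))$.
\end{lemma}

\begin{proof}
Call $(\alpha,\rho)$ {\em feasible} if any set can be decided at net cost at most $w(\alpha)$ when negative and $\log(\rho/\alpha)$ when positive. We use two constructions.

\step{Doubling}
Let $10^{-4}\le\alpha\le0.26$ and $\alpha'=2-(1-\alpha)/\kappa=2\alpha-O(\phi)$, and let $(\alpha',\rho)$ be feasible. Buy a ticket $F$ of rate $f=1-\kappa/(1-\alpha)$ and test $S\cup F$. If the test is negative, cash $F$, for a net cost of $\log((1-f)/\kappa)=w(\alpha)$. Otherwise decide $S$ using $(\alpha',\rho)$. If $S$ is negative, then $F$ is positive, and the net cost is at most $\log(f/(\kappa(1-\alpha')))=w(\alpha)$. If $S$ is positive, return $F$; the cost is at most $\log(\rho/(\kappa\alpha'))$. So $(\alpha,\rho(1+O(\phi)))$ is feasible.

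Let $I=[0.44,0.48]$. A direct test shows that $(1-\kappa,1+O(\phi))$ is feasible. One doubling gives the costs $w(\frac14+O(\phi))$ and $2+O(\phi)$. Hence $(\alpha,1.95)$ is feasible for all $\alpha\in I$.

\step{Padding}
Suppose $(\alpha,\rho)$ is feasible for all $\alpha\in I$, where $1\le\rho\le1.95$. By ten doublings, $(\beta,\bar\rho)$ is feasible for all $\beta\in 2^{-10}[0.45,0.47]$, where $\bar\rho=\rho(1+O(\phi))\le2$. Given $\alpha$, put
\[
y=1-\bar\rho\Bigl(\frac1\kappa-\frac1{1-\alpha}\Bigr),
\]
and suppose that $0.05\le y\le0.95$. As $\beta$ varies, $\ln y/\ln(1-\beta)$ sweeps an interval of length more than $1$ below $10^4$. So we can choose $\beta$ and an integer $r\le10^4$ with $(1-\beta)^r=y$.

Buy tickets $P_1,\dots,P_r$ that form a list with masses $m_j=\kappa\beta(1-\beta)^{j-1}/\bar\rho$. Their rates are in the permitted range, and $m_\infty=1-\kappa(1-y)/\bar\rho=\kappa/(1-\alpha)$. Test $S\cup P_1\cup\dots\cup P_r$. If the test is negative, the net cost is $\log(m_\infty/\kappa)=w(\alpha)$. Otherwise decide $P_1,P_2,\dots$ in turn using $(\beta,\bar\rho)$. If $P_j$ is the first positive one, we have spent at most $\log(1/m_j)$. We recover this by cashing $P_1,\dots,P_j$, return the other tickets, and start again. If all are negative, then $S$ is positive, and the net cost is at most $\log(m_\infty/(\kappa y))$. Thus $(\alpha,\rho')$ is feasible, where
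\begin{equation}\label{eq:rho}
\frac1{\rho'}=\frac{(1-\alpha)y}{\alpha}=1-\frac{1-2\alpha}{\alpha}(\rho-1)-O(\phi).
\end{equation}

For $\alpha\in I$ we have $0.5\le y\le0.93$ and $(1-2\alpha)/\alpha\le\frac3{11}$. So \eqref{eq:rho} gives $\rho'-1\le\frac38(\rho-1)+O(\phi)$. After $O(\log(1/\phi))$ rounds of padding we reach $\rho=1+O(\phi)$ on $I$. Now $0.05\le y\le0.95$ for every $\alpha\in[0.08,0.48]$, and one more round proves the cost bound. Each of the $O(\log(1/\phi))$ levels of recursion holds $O(1)$ tickets and has spent $O(1)$.
\end{proof}

\begin{lemma}\label{lem:solver}
There is a solver with fee $O(\phi)$ that holds $O(\ell+\log(1/\phi))$ heavy tickets at a time. An interrupted call has cost $O(\ell^2+\log(1/\phi))$.
\end{lemma}

\begin{proof}
Fix $\eta=O(\phi)$ with $\kappa(1+2^\eta)\ge1$. We show by induction on the depth of recursion that outcome $\infty$ has extra cost at most $\eta$.

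Multiply all weights of the list by $1-16\eta$, and call the results {\em reduced}. Cut the list into {\em chunks} from the left. A chunk is the longest segment of reduced weight at most $\frac18$ or, if that segment is empty, a single {\em large} set. Process the chunks in order until a positive set is found. A large set has reduced rate in $[0.08,0.25]$, and we decide it by Lemma~\ref{lem:single}.

Regard any other chunk as a list with the reduced rates. Let $\mu_j$ be its masses for finite $j$, and let $\pi=\sum_j\mu_j\le0.083$. Buy a ticket $F$ of rate $f=1-\kappa2^\eta/(1-\pi)$, and test it together with the chunk. If the test is negative, the net cost is $w(\pi)+\eta$. Otherwise solve the chunk recursively with masses $2\mu_j$; the new rates are at most $2\pi<\frac14$. If this finds a positive set, return $F$. If not, then $F$ is positive, and the net cost is at most
\[
\log\frac{f\,2^\eta}{\kappa(1-2\pi)}\le w(\pi)+\eta .
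\]
This inequality is equivalent to $1-\kappa(1+2^\eta)\le\pi(1-2\kappa)$, which holds by the choice of $\eta$.

So a negative chunk costs at most its reduced weight plus $\eta$. Two consecutive chunks have weight more than $\frac18$. A sequence of negative chunks of original weight $W$ therefore has at most $16W+1$ members, and costs at most $(1-16\eta)W+(16W+1)\eta=W+\eta$. This proves the claim about outcome $\infty$.

Now let the outcome be $j$. At one level of recursion, the earlier chunks, the reduction of the rates, and the test of the chunk of $S_j$ add $O(\phi)$ to the extra cost. Each level multiplies every rate in the chunk by at least $2(1-16\eta)\ge\frac32$. Hence $S_j$ becomes large after $O(\log(1/\alpha_j))$ levels, and the whole recursion has depth $O(\ell)$. Each level holds one ticket. In an interrupted call the top level has spent at most $\log(1/m_\infty)+O(1)$, and each other level has spent $O(1)$.
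\end{proof}

We will often repeat an attempt until it succeeds. The next lemma makes the failures free.

\begin{lemma}\label{lem:hedge}
Suppose an attempt asks a solver with fee $\psi$ about at most six single sets, each with conditional probability in $[10^{-5},\frac15]$. Suppose it fails as soon as an answer differs from a prescribed one. Let its other extra costs be at most $x$, where $\psi\le x=o(1)$. Then we can arrange that a failed attempt has no extra cost and a successful one has extra cost $O(x)$.
\end{lemma}

\begin{proof}
Ask the $i$th question at a rate shifted by $\Delta_i=A^ix$, for a large constant $A$, so that the failing answer becomes cheaper. That answer saves at least $\Delta_i$, and the other answer costs $O(\Delta_i)$ more. A failure at question $i$ saves $A^ix$ against extra costs of $O(A^{i-1}x)$.
\end{proof}

\section{Building Heavy Tickets from a Solver}\label{sec:heavy}

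The next lemma is where fees shrink. A search for one defective can sell many tickets before it needs the solver.

\begin{lemma}\label{lem:heavy}
A solver with fee $\psi$ and a light source with fee $\chi$ give a heavy source with fee $\chi+O(\psi\log\ell/\sqrt\ell)$. If at most $K$ of its tickets are outstanding at a time, then it holds $O(K)$ runs and $O(K\ell)$ light tickets. Apart from an interrupted call to the solver, its debt is $O(K\ell)$.
\end{lemma}

\begin{proof}
We keep $K$ {\em reservoirs}, each with at most one outstanding ticket. A reservoir holds a sequence of items $e_1,e_2,\dots$, which it tops up at the far end so that the length stays between $4/p$ and $5/p$. Its knowledge consists of {\em layers}. A layer is a clause $P\cup F$, where $P$ is a nonempty prefix of at most $3/p$ items and $F$ is a light ticket.

Let $b_j=\Theta(p)$ be the mass of $e_j$ under the bank's rates, and let $Z$ be the probability of the layers. The conditional probability that $e_j$ is the first positive item is
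\begin{equation}\label{eq:mass}
m_j=\frac{b_j}{Z}\prod f,
\end{equation}
where the product is over the rates $f$ of the light tickets in the layers that do not contain $e_j$. In particular $m_j=O(m_1)$, and $Z\ge b_1$, so the fair debt is $O(\ell)$. Let $h_j$ be the rates that correspond to these masses. We maintain $p/2\le h_j\le\frac14$.

When a prefix turns out negative, we cash it. We also cash the light tickets of the layers that end within it, since these must be positive. This does not change the rates of the other items. When the first positive item is found, every layer is settled, and the reservoir starts afresh.

\step{Preparing a sale}
While $m_1>\theta^2$, call the solver on the longest prefix $e_1,\dots,e_r$ whose masses all exceed $2^{-\sqrt\ell}$. This prefix is nonempty. It is also proper, since the last item is in no layer and so has rate at most $2p$.

Suppose the call settles $d$ layers. If it finds a positive item, then the extra cost is at most $\psi\sqrt\ell$. In this case $\theta^d\le Z=b_1/m_1\le2p/\theta^2$, so $d=\Omega(\ell/\log\ell)$. If the prefix is negative, then the extra cost is at most $\psi$. In this case \eqref{eq:mass} gives $\theta^22^{\sqrt\ell}\le m_1/m_{r+1}=O(\theta^{-d})$, so $d=\Omega(\sqrt\ell/\log\ell)$. Either way we spend $O(\psi\log\ell/\sqrt\ell)$ per settled layer. Each layer will come from a sale, whose fee pays for this in advance.

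\step{The sale}
Now all masses are $O(\theta^2)$. Given the requested rate $\sigma$, take the longest prefix $P$ whose total mass $\pi$ satisfies $f:=(\sigma-\pi)/(1-\pi)\ge\theta$. Since $\pi\le\frac34$ and $h_j\ge p/2$, it has at most $3/p$ items. By maximality, $f\le\theta+O(\theta^2)\le2\theta$, and so $P$ is nonempty. Buy a light ticket $F$ of rate $f$ and sell $P\cup F$, which has conditional probability exactly $\sigma$.

If this ticket is returned, return $F$. If it is negative, cash $P$ and $F$ as above. If it is positive, it becomes a layer. This leaves the rates outside $P$ unchanged, and divides each rate in $P$ by a number between $f$ and $\sigma$. Those rates were $O(\theta^2)$, so they become $O(\theta)\le\frac14$. Finally, every layer contains $e_1$ and has multiplied its rate by at least $\frac43$. Hence there are $O(\ell)$ layers.
\end{proof}

\section{Building Light Tickets}\label{sec:light}

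It remains to manufacture light tickets for a fee much smaller than that of the solver. A {\em dispenser} with {\em error} $\delta$ accepts any request $f\in[\theta/2,\frac1{10}]$, and sells a ticket whose rate it chooses in $[f-\delta,f+\delta]$. We first build a coarse dispenser and then refine it. The coarse one must not keep heavy tickets while its own ticket is outstanding, because very many of its tickets will be outstanding at once.

\begin{lemma}\label{lem:root}
A heavy source and a solver with fees at most $\psi\le\ell^{-2}$ give a dispenser with error $\sqrt p$ and fee $O(\ell\psi)$. Each outstanding ticket ties up $O(1)$ runs and no heavy tickets, and carries fair debt $O(1)$.
\end{lemma}

\begin{proof}
Draw an item $b$ and runs $X_1,X_2,X_3$ of $\lfloor1/(100p)\rfloor$ items each. Each run is positive with probability in $[0.004,0.02]$. Buy heavy tickets $F_1,F_2,F_3$ of rate $10^{-4}$. Ask the solver about the three sets $b\cup X_i\cup F_i$, hoping that all are positive. Then ask about $F_1,F_2,F_3$, hoping that all are negative. All six conditional probabilities lie in $[10^{-4},0.03]$. If the attempt succeeds, our knowledge consists of the three clauses $b\cup X_i$.

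We show below that the knowledge left by a failed attempt can be settled at extra cost $O(\ell\psi)$. By Lemma~\ref{lem:hedge}, repeating the attempt until it succeeds then has extra cost $O(\ell\psi)$.

An item $e\in X_3$ now has conditional probability between $8p$ and $O(p)$. Add a new run to $e$ so that the union has probability $f+O(p)$, and sell the union at this probability. If it is positive, peel it with anchor $e$. Whatever happens to the ticket, at least the clauses $b\cup X_1$ and $b\cup X_2$ remain, and we settle them as in the last case below.

\step{Settling}
Clauses with a member known to be positive are always dropped. If $b$ is negative, the clauses are of the form $X_i\cup F_i$, and we peel each with anchor $F_i$. Otherwise all clauses contain $b$, and there are three cases.

If exactly one clause contains a heavy ticket, peel the others with anchor $b$. Then peel that clause with its heavy ticket as the anchor. Condition~\eqref{eq:peel} holds because, given at least one other clause, $b$ has probability at least $(p/2)/0.021\ge8p$.

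If there are two clauses and both contain heavy tickets, ask about one of these tickets. This leads to the previous case.

Finally, suppose there are at least two clauses and no heavy ticket. Name one clause $b\cup X$. Take $e'\in X$, buy a heavy ticket $F$ of rate $10^{-4}$, and ask about $e'\cup F$. The other clauses keep the probability of $e'$ below $2p\cdot0.021/(p/2)<0.09$. If the answer is negative, cash $e'$ and $F$ and try the next item of $X$. By Lemma~\ref{lem:hedge} these failures are free. If $X$ is exhausted, then $b$ is positive and we are done. If an answer is positive, we have a new clause $e'\cup F$. Peel the clauses other than $b\cup X$ and $e'\cup F$ with anchor $b$. Then peel $b\cup X$ with anchor $e'$, and finally $e'\cup F$ with anchor $F$. Each anchor has probability at least $8p$ given the clauses that remain after it.
\end{proof}

The refinement uses each ticket of the coarser dispenser to support a long sequence of sales.

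\begin{lemma}\label{lem:refine}
Suppose we have a solver with fee $\psi$ and a dispenser with error $\delta\le\sqrt p$ and fee $\chi$, where $\ell\psi\le\chi\le1/\ell$. Let $N=100\lceil\max(K,\ell^3,\delta^{-1/\ell})\rceil$. Then there is a dispenser with error $\delta\sqrt p$ that supports $K$ outstanding tickets, and whose fee for a request $f$ is
\[
O(\chi/\ell^2+f\ell\psi).
\]
It holds $O(\ell N)$ runs and tickets of the given dispenser. Apart from fair debts and an interrupted operation, its debt is $O(\ell N\chi+\ell^4NV)$.
\end{lemma}

\begin{proof}
Let $u=\lceil10^{-3}/p\rceil$ and $R=\ell^3$. We work in {\em batches} of $R$ rounds and sell $N/100$ tickets in each round. Let $q$ be the bank's rate at the start of the batch, and put
\[
\gamma_i=\frac{q(1-q)^{i-1}}{1-(1-q)^u},\qquad\Gamma_i=\gamma_1+\dots+\gamma_i\qquad(i\le u).
\]
Then $u\gamma_i\in[0.997,1.003]$, and $\Gamma_{R+1}=o(1)$.

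\step{Gadgets}
A {\em gadget} of {\em age} $t$ is a clause that consists of a run $e_t,\dots,e_u$ and an anchor bought from the given dispenser. Let $z$ be the conditional probability that the run is negative. The {\em parameter} $y$ of the gadget is defined by $z=(1-y)/(1-y\Gamma_{t-1})$. If the run has rate $q$, then its conditional masses are proportional to $\gamma_t,\dots,\gamma_u$. In that case its conditional rates are
\begin{equation}\label{eq:tip}
\alpha_i(y)=\frac{y\gamma_i}{1-y\Gamma_{i-1}}\qquad(t\le i\le u).
\end{equation}
We use these rates also when the run was drawn at another rate $q'$. This changes each mass by a factor $2^{O(|\log(q'/q)|)}$, so the extra cost is $O(|\log(q'/q)|)$ per gadget. We call this cost the {\em drift}. The item $e_t$ is the {\em tip}. If the tip is negative, the age increases by one and $y$ is unchanged. If it is positive, the gadget is settled, and we say that it {\em dies}.

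To build a gadget of age $t\le R$ with intended parameter $y\in[0.1,0.9]$, draw the run. Its probability $\pi$ lies in $[0.0004,0.003]$. Request an anchor of rate $\pi z/((1-\pi)(1-z))\in[4\cdot10^{-5},0.04]$, ask the solver about the union, and repeat until the answer is positive. The actual parameter is $y+O(\delta)$. By Lemma~\ref{lem:hedge}, building the gadget and eventually peeling it have extra cost $O(\chi)$.

We offer each tip at $1+x$ times its weight under \eqref{eq:tip}, where $x$ is a large constant multiple of $\chi$. A negative tip then loses $O(px)$. A positive tip saves at least $x/2$, which pays for one solver call and for a new gadget.

Define the {\em value} of a rate $\alpha$ as $u\ln\frac1{1-\alpha}$. Values add up when independent tickets are united. An item of the bank has value at most $0.003$, and a tip of age $t$ has value
\[
W_t(y)=(1+x)\,u\ln\frac{1-y\Gamma_{t-1}}{1-y\Gamma_t}.
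\]
We have $W_t(0)=0$ and
\begin{equation}\label{eq:slope}
W_t'(y)=\frac{(1+x)\,u\gamma_t}{(1-y\Gamma_{t-1})(1-y\Gamma_t)}\in[0.99,1.01].
\end{equation}

\step{Rounds}
A batch has groups $0,1,\dots,\ell$ of $N$ slots each, and each slot has an intended parameter. In group $0$ it is $0.9$. In group $d\ge1$ the parameters are $0.1+i\lambda_d$ for $i=1,\dots,N$, where $\lambda_d=(4/N)^d/40$. A gadget is {\em idle} if its tip is not part of an outstanding ticket.

At the start of round $t$, bring every idle gadget to age $t$ by asking the solver about its older tips. We put up to $R$ tips into one list, in order of age within each gadget, and use fewer only when no more are waiting. Fill every empty slot with a new gadget of age $t$. A slot is {\em available} if its gadget was idle at the start of the round and has not been used since. A ticket uses at most two gadgets from each group, so at most $2K+2N/100\le N/25$ slots of a group are unavailable. When the batch ends, we peel each of its gadgets as soon as it is idle.

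\step{Choosing tips}
Fix $d\ge1$, and let $v_1<\dots<v_N$ be the values $W_t$ at the intended parameters of group $d$. Put $c_d=v_1+v_N$. We claim that if $|\xi-c_d|\le N\lambda_d/4$, then two distinct available slots satisfy $|v_i+v_{i'}-\xi|\le\lambda_d$.

By \eqref{eq:slope}, consecutive values differ by between $0.99\lambda_d$ and $1.01\lambda_d$. So $\xi-v_i\in[v_1,v_N]$ for at least $0.7N$ indices $i$. For each of them let $v_{i'}$ be a value nearest to $\xi-v_i$. The map $i\mapsto i'$ is nonincreasing and at most two-to-one. Hence at most $3N/25+1<0.7N$ indices have $i=i'$ or involve an unavailable slot. This proves the claim.

\step{Sales}
Let $x'$ be a large constant multiple of $\ell\psi$. Given a request $f$, we aim at the value of the rate $f/(1+x')$. This value is $\Omega(u\theta)$, which is much larger than $\ell$. Take an available tip from group $0$. Add a run so that the value still missing is within $1/40=N\lambda_1/4$ of $c_1+\dots+c_\ell$. Now apply the claim to the groups $d=1,\dots,\ell$ in turn, letting each group absorb the error left by the one before. This is possible because $\lambda_d=N\lambda_{d+1}/4$.

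The final error is at most $\lambda_\ell\le\delta$. The actual parameters add an error of $O(\ell\delta)$ in value. So the union of the run and the tips has probability $\tilde f=f/(1+x')+O(\ell p\delta)$. Sell it at rate $(1+x')\tilde f$, which is within $\delta\sqrt p$ of $f$.

A negative answer loses $O(fx')$. A positive answer saves at least $x'$, and this pays for peeling the union with the tip from group $0$ as the anchor. Condition~\eqref{eq:peel} holds because that tip has value at least $0.88$, while all other members have value at most $0.21$.

\step{Costs}
Replacements of dead gadgets, and solver calls that find a positive tip at the start of a round, are already paid for. The remaining costs of a batch are as follows. The first gadgets in the slots cost $O(\ell N\chi)$. There are at most $(\ell+1)NR$ negative tips, which lose $O(\ell NRpx)$. At most $R+(\ell+1)N$ solver calls at the starts of rounds have outcome $\infty$, and each costs $\psi$. The total is $O(\ell N\chi)$. Spread over $RN/100$ sales, this is $O(\chi/\ell^2)$ per ticket, and only the current batch is not yet paid for.

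A batch builds $O(\ell NR)$ gadgets, and batches occupy disjoint time intervals. So the total drift is $O(\ell^4NV)$. Finally, at most $(\ell+1)N+(2\ell+1)K$ gadgets exist at any time.
\end{proof}

\section{Extracting a Witness of Known Size}\label{sec:known}

We now close the cycle and prove Theorem~\ref{thm:known}. A {\em machine} is a heavy source and a solver, together with all the routines beneath them. It serves a client who holds $O(1)$ heavy tickets at a time. Its {\em stock} consists of the gadgets and the outstanding tickets of its dispensers. To {\em write off} an object is to return all the tickets that it holds and accept its debt as a loss.

\begin{lemma}\label{lem:machine}
Let $B\ge1/p$ and $\tau\le1/B$. There is a machine with fees $O(1/B)$ that has the following properties for some $K=K(B)=\ell^{O((\log B)/\ell)}$.
\begin{enumerate}
\item[{\em (a)}] It holds at most $K$ runs, and cashes at most two items of each run as positive. At every moment its debts total at most $K(1+V)$.
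\item[{\em (b)}] Suppose $V=0$ and the machine is stopped. Then all but $(\log B)^{O(1)}$ of the debt is the fair debt of a stock of at most $K$ objects, $O(\ell)$ for each. A machine with parameter $B'$ can settle this stock at extra cost $O(\ell/B')$ per object.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_i=2^{-i}\phi_0$, for all $i\ge0$ with $\phi_i\ge1/B$. We build heavy sources $H_i$ with fee $\phi_i$. Lemma~\ref{lem:solver} turns $H_i$ into a solver $S_i$ with fee $\psi_i=O(\phi_i)$. The last pair serves the client.

Lemma~\ref{lem:heavy} gives $H_0$ from the plain solver and the plain light source. It gives $H_{i+1}$ from $S_i$ and any light source with fee $o(\phi_i)$. While $\phi_i\ge\ell^{-5/2}$, the plain light source will do.

Otherwise start with the dispenser that Lemma~\ref{lem:root} builds from $H_i$ and $S_i$. Let $\chi$ be a large constant multiple of $\ell\psi_i$, and apply Lemma~\ref{lem:refine} repeatedly. All the resulting dispensers have fee at most $\chi$. After $m=O(1+i/\ell)$ applications, where $m\ge1$, the error $\delta$ is at most $\theta\psi_i$. For a light ticket of rate $f$, request $f-\delta$ from the last dispenser and resell its ticket at rate $f$. This loses at most $O(\delta)$. So the fee is $O(\chi/\ell^2+\theta\ell\psi_i+\delta)=o(\phi_i)$, as required.

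Every routine calls only routines constructed before it. Hence each has at most one operation in progress. By Lemmas~\ref{lem:solver} and~\ref{lem:root}, $H_i$ has $O(\ell+i)$ outstanding tickets. The last dispenser of level $i$ therefore has $O(\ell(\ell+i))$ outstanding tickets. All errors satisfy $\delta^{-1/\ell}\le2^{O(m)}$. Going down through the $m$ applications of Lemma~\ref{lem:refine}, each multiplies the count by $O(\ell)$ and adds $\ell^{O(m)}$. So every $N$ at level $i$ is at most $\ell^{O(1+i/\ell)}$. This bounds the stock and the number of runs. Each run yields at most one positive item, except that the run $X$ in Lemma~\ref{lem:root} may yield two.

The reservoirs and the interrupted solver calls have total debt $(\log B)^{O(1)}$. An interrupted operation of a dispenser involves $\ell^{O(1)}$ objects, each with debt $O(\ell)$. We write all of these off. The terms $O(\ell N\chi)$ of Lemma~\ref{lem:refine} sum to
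\[
\sum_i\ell^{O(1+i/\ell)}\,2^{-i}=\ell^{O(1)}.
\]
What remains is the drift and the fair debt of the stock. Since $\log B\le\ell^{(\log B)/\ell}$, this proves~(a) and the first part of~(b).

To settle the stock, go through each sequence of dispensers from the finest to the coarsest, using the new solver and the rates \eqref{eq:tip}. The tickets of the finest dispenser have been returned. Peel all its gadgets. Each anchor is thereby returned or cashed as positive, and the next dispenser peels those cashed as positive. Continue in this way, and settle the coarsest dispenser as in Lemma~\ref{lem:root}, with the new heavy source. Each object has extra cost $O(\ell/B')$.
\end{proof}

To {\em operate} a machine, set $\tau=0$ and repeat the following: buy a heavy ticket of rate $\frac12$, test it, and cash it. The client loses only the fee. By \eqref{eq:money}, at every moment
\begin{equation}\label{eq:operate}
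T\le(1+O(1/B))\,(\Pi+\text{debts of the machine}).
\end{equation}

Next we specify the bank, in terms of a density $q$ and an integer $s\ge0$. An item is a block of $2^s$ unclassified elements, and its rate is $1-(1-q)^{2^s}$. When a block is cashed as positive, the bank finds its first defective with $s$ tests of its own. It classifies that element and those before it, and puts the others back. Suppose that $j$ elements have been classified as defective and $t$ as good, and put
\[
L_{j,t}(q)=j\log\frac1q+t\log\frac1{1-q}.
\]
For a negative block the bank pays exactly the increase in $L_{j,t}(q)$. For a positive block, its payment and its $s$ tests total
\begin{equation}\label{eq:block}
\log(1/q)\quad\text{if }s=0,\qquad\qquad\log(1/q)+O(2^sq)\quad\text{if }s>0.
\end{equation}
By Stirling's formula, $L_{k,n-k}(k/n)\le\log\binom nk+O(\log 2k)$.

\begin{proof}[Proof of Theorem~\ref{thm:known}]
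By Lemma~\ref{lem:reduction} it suffices to identify a set of at most $k$ defectives. Put $q=k/n$, and let $s\ge0$ be least such that $p:=2^sq\ge c/k$. Then $p\le c$, $\ell=O(\log k)$, and $V=0$. If $s>0$, then $p<2c/k$, so the error terms in \eqref{eq:block} total $O(1)$. At the end $L_{j,t}(q)\le L_{k,n-k}(q)$. So it suffices to keep the number of tests within $(\log k)^{O(1)}$ of $L_{j,t}(q)$.

\step{Finishing}
Suppose that $s>0$, or that at most $p^{-10}$ elements are unclassified. In either case the bank has at most $O(p^{-10}\ell)$ left to pay. Operate a machine with $B=p^{-20}$, so that $K=\ell^{O(1)}$, until the bank cannot supply a run. By \eqref{eq:operate} the machine makes at most $\ell^{O(1)}$ more tests than the bank pays for. At most $(K+1)/q$ elements are now unclassified. If $d$ of them are defective, Lemma~\ref{lem:plain}(b) classifies them with $d\log(1/q)+O(K)$ tests. This proves the theorem for $s>0$.

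\step{Stages}
Now let $s=0$, so that $n\le k^2/c$. We proceed in stages. A stage starts with $m>p^{-10}$ unclassified elements and with a stock of at most $m^{1/100}$ objects left by the previous stage. It ends as soon as only $\lfloor\sqrt m\rfloor$ elements are unclassified. For small $c$ we have $K(B)\le B^{1/1000}$. So $O(m^{0.11})$ items are in use at any time, and the bank can always supply a run.

First use a machine with $B=\sqrt m$ and tax $\tau=1/B$ to settle the old stock. If this is completed, stop that machine. Then operate a machine with $B=m^2$ for the rest of the stage. The extra cost of settling is $O(1)$. Since the bank pays $O(m\ell)$ in the stage, the fees in \eqref{eq:operate} total $O(1)$ as well. By Lemma~\ref{lem:machine}(b), the stage loses $(\log m)^{O(1)}$, in addition to the fair debt of the stocks of its two machines. These stocks have at most $2m^{1/500}\le\lfloor\sqrt m\rfloor^{1/100}$ objects, and we pass them on.

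It may happen that the stage ends before the old stock is settled. Then we write off everything. Let $T'$ and $\Pi'$ be the tests and payments of this stage. All debts are $O(m^{1/50})$, so $(1+\tau)T'\le\Pi'+O(m^{1/50})$. The bank has paid at least $p$ for each classified element, so $\Pi'\ge m^{0.9}/2$. It follows that $T'\le\Pi'-m^{1/3}$. This gain exceeds the debt of the old stock, so such a stage loses nothing.

After $O(\log\log n)$ stages at most $p^{-10}$ elements remain. The last stage had $m=O(p^{-20})$, so its stock has $\ell^{O(1)}$ objects. Write it off and finish as above. The total loss is $(\log n)^{O(1)}=(\log k)^{O(1)}$.
\end{proof}

\section{Extracting a Witness of Unknown Size}\label{sec:unknown}

To prove Theorem~\ref{thm:unknown}, we let the bank estimate the density as it goes. In this section implied constants depend on $\varepsilon$, and we may assume $\varepsilon\le1$. Choose $c=c_\varepsilon$ so small that $K(B)\le B^{\varepsilon/2}$ whenever $p\le2c$. By Lemma~\ref{lem:reduction} and monotonicity of the bound, we may take $k\le cn$ to be the actual number of defectives.

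\heading{The estimate}
Let $J_0$ be a large constant. Find $J_0$ defectives by binary search, with at most $\log n+2$ tests each. If there are fewer, we are done with $\log\binom nk+O(1)$ tests. Otherwise regard all other elements as unclassified, so that $(j,t)=(J_0,0)$. Define
\[
\Lambda_{j,t}(q)=L_{j,t}(q)+\frac{(qn)^\varepsilon}{\varepsilon\ln2},\qquad
\Lambda^*=\min_{0<q\le c}\Lambda_{j,t}(q).
\]
The tests so far number at most $\Lambda^*+O(1)$. Differentiation shows that the minimizer $\hat q$ is the largest $q\le c$ with
\begin{equation}\label{eq:qhat}
\frac{tq}{1-q}+(qn)^\varepsilon\le j .
\end{equation}
Hence $t\hat q\le j$ and $\hat q\ge j/(6n)$. Initially $\hat q=O(1/n)$. A good element cannot increase $\hat q$, and a defective multiplies it by at most $(1+1/j)^{1/\varepsilon}$. So the total variation of $\log\hat q$ is $O(\log k)$. The bank issues each run at the density $\hat q$ of that moment.

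\heading{Phases}
At the start of a phase put $J=j$ and $q_0=\hat q$. Let $s\ge0$ be least such that $p:=2^sq_0\ge c/J$, and operate a new machine with $B=J/c$. The phase ends when $j$ reaches $2J$, when $\hat q$ leaves $[\frac23q_0,\frac32q_0]$, or when the bank cannot supply a run. We then write off the machine. During a phase the rates lie in $[p/2,2p]$. There are $O(\log k)$ phases.

\begin{lemma}\label{lem:phase}
Let $V$ be the variation of $\log\hat q$ in a phase. The number of tests in the phase exceeds the increase of $\Lambda^*$ by $O(k^{\varepsilon/2}(1+V))$.
\end{lemma}

\begin{proof}
Suppose an item issued at density $q$ is cashed, and the estimate then becomes $q'$. The function $\Lambda_{j,t}$ is minimized at $q'$ after the update. So $\Lambda^*$ increases by at least as much as $L_{j,t}(q')$ does. For a negative block, the bank's payment exceeds this increase by $O(p\,|\log(q/q')|)$. For a positive block, \eqref{eq:block} shows that the payment and the bank's tests exceed it by at most $|\log(q/q')|+O(1/J)$.

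A run has at most $1/p$ items, and at most two of them are cashed as positive. Its total excess is therefore $O(1/J)$ for each positive item, plus a constant times the variation of $\log\hat q$ while it is held. At most $K$ runs are held at a time, and there are at most $J$ positive items. So the bank's payments and tests exceed the increase of $\Lambda^*$ by $O(KV+1)$.

Since $t\hat q\le j$, the bank pays $\Pi=O(J\log J)$ in the phase. The logarithm of its rate varies by at most $V$. By \eqref{eq:operate} and Lemma~\ref{lem:machine}(a), the machine makes at most $\Pi+O(\log J+K(1+V))$ tests. Finally, $K=O(k^{\varepsilon/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Sum Lemma~\ref{lem:phase} over the phases. When the bank cannot supply a run, the number of tests is at most
\[
\Lambda^*+O(k^{\varepsilon/2}\log k)\le L_{j,t}(k/n)+O(k^\varepsilon).
\]
The number of unclassified elements is $m\le(K+1)/q_0\le6(K+1)n/J$. For large $J_0$ this is at most $n/50$. Let $d=k-j$ of them be defective. Lemma~\ref{lem:plain}(b) classifies them with at most
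\[
d\log\frac nk+d\log\frac{8emk}{dn}+3
\]
tests. If $d\ge k/2$, the middle term is negative. Otherwise $k<2j\le4J$, and the middle term is $O(mk/n)=O(K)$. The total is at most $L_{k,n-k}(k/n)+O(k^\varepsilon)=\log\binom nk+O(k^\varepsilon)$.
\end{proof}

\end{document}
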